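\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Gtwo}{\mathrm{G}_2}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\hook}{\lrcorner\,}
\newcommand{\dfn}[1]{\emph{#1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Nilpotent symmetries of $\SU(3)$-structures}
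\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of Conti says that a five-dimensional nilpotent Lie group, acting with cohomogeneity one by automorphisms of an integrable $\SU(3)$-structure, has no singular orbits. We prove it by a dimension count in a single tangent space, without using integrability or any differential equation. We deduce that the metric is flat if it is complete. The same count applies to split-solvable groups and to $\SU(n)$, $\Gtwo$ and $\Spin(7)$-structures.
\end{abstract}

This paper uses the isotropy representation to rule out singular orbits for nilpotent groups of automorphisms of an $\SU(3)$-structure.

Let $G$ be a five-dimensional nilpotent Lie group. A left-invariant hypo structure on $G$ evolves, according to the equations of \cite{ContiSalamon}, into a metric with holonomy contained in $\SU(3)$ on the product of $G$ with an interval. The usual way of completing a metric of this type is to attach an orbit of lower dimension. Conti proved that no such orbit can occur, and concluded that the only complete examples are flat \cite[Theorem~25, Corollary~26]{Conti}. His proof goes through a classification of the nilpotent hypo structures and an analysis of the flow on each of the resulting families.

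The classification was removed from the argument by Belgun, Cort\'es, Freibert and Goertsches \cite[Theorem~4.3]{BCFG}, whose proof is the closest predecessor of ours and covers proper actions of split-solvable groups. They first show that the Lie algebra of a stabilizer is central. They then exclude a central element by following the induced $\SU(2)$-structures along a normal geodesic, using the hypo evolution equations, as the geodesic approaches the singular orbit.

We show that there is no need to leave the singular point. If the stabilizer of $p$ has positive dimension, its Lie algebra is an abelian subalgebra of $\su(3)$ that annihilates the tangent space of the orbit. An abelian subalgebra of $\su(3)$ has dimension at most two, and the kernel of a nonzero element of $\su(3)$ has real dimension at most two. So $G$ has dimension at most four, rather than five. The evolution equations, normal geodesics and the slice theorem play no part, and neither integrability nor properness has to be assumed.

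The ingredients of this count are not new. That an element of the isotropy algebra acts both nilpotently and skew-symmetrically, hence trivially, is observed in \cite[Lemma~27]{Conti} and, in a more general form, in \cite[Lemma~3.2]{BCFG}; we include the short proof. The rank of the structure group is used in a similar way by Madsen and Swann \cite[Lemma~2.6]{MadsenSwann} to determine the stabilizers of a three-torus acting on a $\Gtwo$-manifold. Our contribution is to notice that these pointwise facts already imply the theorem.

The proof occupies Section~\ref{sec:orbits}. In Section~\ref{sec:complete} we derive flatness in the complete case from the Riccati and Bochner formulae. Section~\ref{sec:extensions}, which is not needed for either result, treats other structure groups. In particular, the results on $\Gtwo$ and $\Spin(7)$ that are obtained in \cite{BCFG} for certain classes of split-solvable groups turn out to hold for all of them.

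\medskip
All manifolds below are connected. An action has \dfn{cohomogeneity one} if its largest orbits are hypersurfaces, and an orbit of smaller dimension is called \dfn{singular}. A structure is \dfn{integrable} if it is parallel for the Levi-Civita connection of its metric.

\section{Singular orbits revisited}
\label{sec:orbits}
In this section we prove the main result, which contains \cite[Theorem~25]{Conti}.

\begin{theorem}
\label{thm:main}
Let $M$ be a six-manifold with an $\SU(3)$-structure, not necessarily integrable or complete. If a five-dimensional nilpotent Lie group $G$ acts on $M$ with cohomogeneity one and preserves the structure, then no orbit is singular.
\end{theorem}

Since some orbit has the same dimension as $G$, we can identify the Lie algebra $\lie{g}$ of $G$ with a five-dimensional Lie algebra of Killing fields on $M$. Fix a point $p$, and set
\[\lie{h}=\{X\in\lie{g}\mid X_p=0\},\qquad W=\{Y_p\mid Y\in\lie{g}\}.\]
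Thus $W$ is the tangent space of the orbit through $p$, and
\[\dim\lie{g}=\dim\lie{h}+\dim W.\]

Recall the definition of the isotropy representation. The flow of $X\in\lie{h}$ fixes $p$ and preserves the structure, so its differential at $p$ has the form $\exp(-tA_X)$, with $A_X$ in $\su(T_pM)\cong\su(3)$. By the definition of the Lie derivative,
\begin{equation}
\label{eqn:isotropy}
A_X(Y_p)=[X,Y]_p
\end{equation}
for every vector field $Y$. The map $A\colon\lie{h}\to\su(3)$ is a homomorphism by the Jacobi identity. It is injective, because an isometry that fixes $p$ and acts trivially on $T_pM$ is the identity.

\begin{lemma}
\label{lemma:isotropy}
For each $X$ in $\lie{h}$, the endomorphism $A_X$ vanishes on $W$ and commutes with $A(\lie{h})$.
\end{lemma}
\begin{proof}
A skew-symmetric endomorphism of a Euclidean space is diagonalizable over $\C$, so it is zero if it is nilpotent.

By \eqref{eqn:isotropy}, the surjection $\lie{g}\to W$ intertwines $\ad X$ with $A_X$. As $\ad X$ is nilpotent, $A_X$ restricts to a nilpotent, skew-symmetric endomorphism of $W$, which must be zero. Likewise, $A$ intertwines $(\ad X)|_{\lie{h}}$ with $\ad A_X$, and the latter is skew-symmetric for the scalar product $-\tr(BC)$ on $\so(T_pM)$. Hence $\ad A_X$ is zero on $A(\lie{h})$.
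\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lemma:isotropy} the elements of $A(\lie{h})$ commute, so in a suitable unitary basis of $T_pM$ they all have the form
\[\diag(ia,ib,ic),\qquad a+b+c=0.\]
Therefore $\dim\lie{h}\leq2$. If the orbit through $p$ is singular, $\lie{h}$ contains some $X\neq0$. At least two diagonal entries of $A_X$ are then nonzero, so its kernel has real dimension at most two. This kernel contains $W$ by Lemma~\ref{lemma:isotropy}, and we reach the contradiction
\[5=\dim\lie{h}+\dim W\leq2+2.\qedhere\]
\end{proof}

\begin{remark}
For an arbitrary five-dimensional $G$, the proof of Lemma~\ref{lemma:isotropy} applies to any nonzero $X\in\lie{h}$ such that $\ad X$ is nilpotent. If $A_X$ has distinct eigenvalues, its centralizer in $\su(3)$ has dimension two and its kernel has dimension at most two; otherwise these dimensions are four and zero. Either way $\dim\lie{g}\leq4$, so there is no such $X$. This recovers the assertions of \cite[Theorem~4.3]{BCFG} that $\lie{h}$ intersects trivially the center and, for solvable $\lie{g}$, the derived algebra.
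\end{remark}

\section{Completeness}
\label{sec:complete}
In this section we recover \cite[Corollary~26]{Conti}. Integrability enters only through the fact that it makes the metric Ricci-flat (see \cite{Joyce}).

\begin{corollary}
\label{cor:flat}
In the situation of Theorem~\ref{thm:main}, assume that the structure is integrable and the metric is complete. Then the metric is flat.
\end{corollary}

The deduction in \cite{Conti} relies on the Cheeger--Gromoll splitting theorem. The following standard argument is enough.

\begin{lemma}
\label{lemma:parallel}
Let $M$ be an oriented, complete, Ricci-flat manifold of dimension $N$, and let $\lie{g}$ be an $(N-1)$-dimensional Lie algebra of Killing fields whose nonzero elements have no zeros. Then there is a parallel unit vector field $\nu$ that is orthogonal to $\lie{g}$ and commutes with $\lie{g}$.
\end{lemma}
\begin{proof}
A basis of $\lie{g}$ spans an oriented hyperplane at each point; let $\nu$ be its positive unit normal. For $X,Y$ in $\lie{g}$ we have
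\[\langle[X,\nu],Y\rangle=X\langle\nu,Y\rangle-\langle\nu,[X,Y]\rangle=0,\qquad
2\langle[X,\nu],\nu\rangle=X\abs{\nu}^2=0,\]
so $[X,\nu]=0$. Cartan's formula gives $X\hook d\nu^\flat=0$, and a two-form whose kernel contains a hyperplane is zero. Thus $S=\nabla\nu$ is symmetric, and since $\nu$ has unit length, $S\nu=0$. So the integral curves of $\nu$ are geodesics, and they are defined on all of $\R$.

Along such a curve, the trace of the Riccati equation (see \cite{Petersen}) shows that $h=\tr S$ satisfies
\[h'=-\abs{S}^2-\Ric(\nu,\nu)=-\abs{S}^2\leq-h^2/N.\]
Consequently, the positive function $f(t)=\exp\bigl(\frac1N\int_0^t h\bigr)$ satisfies
\[Nf''=(h'+h^2/N)f\leq0.\]
A positive concave function on $\R$ is constant. Hence $h=0$, and then $S=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flat}]
By Theorem~\ref{thm:main} we can apply Lemma~\ref{lemma:parallel}. Let $Z$ be in the center of $\lie{g}$. Then
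\[X\abs{Z}^2=2\langle[X,Z],Z\rangle=0,\quad X\in\lie{g};\qquad \nabla_\nu Z=\nabla_Z\nu=0,\]
so $Z$ has constant length. The Bochner formula for Killing fields (see \cite{Petersen}),
\[\tfrac12\Delta\abs{Z}^2=\abs{\nabla Z}^2-\Ric(Z,Z),\]
shows that $Z$ is parallel. Hence $\nabla_ZX=\nabla_XZ=0$ for all $X$ in $\lie{g}$, and the Killing equation gives
\[\langle[X,Y],Z\rangle=\langle\nabla_XY-\nabla_YX,Z\rangle
=-\langle\nabla_ZY,X\rangle+\langle\nabla_ZX,Y\rangle=0,\quad X,Y\in\lie{g}.\]
So the center intersects $[\lie{g},\lie{g}]$ trivially. If $\lie{g}$ were not abelian, the last nonzero term of its lower central series would lie in both; this step is adapted from \cite[Theorem~2.4]{Milnor}. Thus every element of $\lie{g}$ is central, hence parallel, and a basis of $\lie{g}$ together with $\nu$ is a parallel frame on $M$.
\end{proof}

\section{Extensions and examples}
\label{sec:extensions}
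In this section we carry out the same count for other structure groups, and show that the resulting bound is sharp. Let $K\subset\mathrm{SO}(N)$ be one of
\[\SU(n),\ N=2n\geq4;\qquad \Gtwo,\ N=7;\qquad \Spin(7),\ N=8.\]
A real Lie algebra $\lie{g}$ is \dfn{split-solvable} if it is solvable and each $\ad X$ has only real eigenvalues; nilpotent Lie algebras are a special case.

\begin{proposition}
\label{prop:general}
Let $\lie{g}$ be a split-solvable Lie algebra of vector fields preserving a $K$-structure on an $N$-manifold. If a nonzero element of $\lie{g}$ has a zero, then $\dim\lie{g}\leq N-3$.
\end{proposition}
\begin{proof}
Define $\lie{h}\neq0$, $W$ and $A$ at this zero as in Section~\ref{sec:orbits}, using local flows. A skew-symmetric endomorphism with real eigenvalues is zero, so Lemma~\ref{lemma:isotropy} holds with the same proof. Thus $A(\lie{h})$ is abelian, and is contained in the Lie algebra of a maximal torus of $K$.

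The standard inclusions $\SU(3)\subset\Gtwo$ and $\SU(4)\subset\Spin(7)$ (see \cite{Joyce}) are inclusions of groups of equal rank. Hence, in all cases, we can identify the tangent space with $\C^m$ or $\C^m\oplus\R$ in such a way that $\lie{h}$ acts on $\C^m$ by traceless diagonal matrices, and trivially on $\R$. Let $r$ be the number of diagonal entries that are not identically zero on $\lie{h}$. Then
\[1\leq\dim\lie{h}\leq r-1,\qquad \dim W\leq N-2r,\]
whence $\dim\lie{g}\leq N-r-1\leq N-3$.
\end{proof}

In particular, Theorem~\ref{thm:main} also holds for four-dimensional groups acting with cohomogeneity two. In cohomogeneity one, we obtain the following.

\begin{corollary}
Suppose that a split-solvable Lie group of dimension $N-1$ acts with cohomogeneity one on an $N$-manifold $M$, preserving a $K$-structure. Then no orbit is singular. If the structure is integrable and $M$ is complete, then $M$ is flat.
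\end{corollary}
\begin{proof}
The first claim follows from Proposition~\ref{prop:general}. In the integrable case $M$ is Ricci-flat \cite{Joyce}, so by Lemma~\ref{lemma:parallel} it is locally the Riemannian product of an orbit and an interval. The orbits are then Ricci-flat, and every homogeneous Ricci-flat Riemannian manifold is flat \cite{AlekseevskiiKimelfeld}.
\end{proof}

\begin{example}
Consider the flat $K$-structure on $\R^N=\C^2\oplus\R^{N-4}$. It is preserved by the circle $\diag(e^{it},e^{-it})$ acting on $\C^2$, and by the translations of $\R^{N-4}$. These generate an abelian group of dimension $N-3$ in which the origin has a one-dimensional stabilizer. So the bound of Proposition~\ref{prop:general} is attained.
\end{example}

\begin{example}
The group $\mathrm{U}(1)\times\R^4$ acts with cohomogeneity one on $\C\oplus\C^2$, rotating the first factor and translating the second. It preserves the K\"ahler structure, and $\{0\}\times\C^2$ is a singular orbit. So $\SU(3)$ cannot be replaced by $\mathrm{U}(3)$ in Theorem~\ref{thm:main}. Nor can the hypothesis on $G$ be dropped: the five-dimensional group $\SU(2)\times\R^2$ preserves the flat $\SU(3)$-structure on $\C^2\oplus\C$, acts with cohomogeneity one, and has the singular orbit $\{0\}\times\C$.
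\end{example}

\end{document}
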